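# A contact-mass proof that the $m$-subharmonic functions of finite energy form a complete geodesic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Åhag and Czyż proved that the energy class $\mathcal E_{1,m}$ of an $m$-hyperconvex domain is a complete metric space for a distance defined by rooftop envelopes. We give a short proof. It rests on a formula that expresses an energy difference as an integral of Hessian masses of contact sets. The formula comes from a two-sided estimate, with no differentiation of envelopes, and the triangle inequality follows because its integrand is monotone. The same estimate gives a geodesic with affine energy between any two elements of $\mathcal E_{1,m}$.

## 1. Introduction

Let $n\ge2$ and $1\le m\le n$, and let $\Omega\subset\mathbb C^n$ be a bounded $m$-hyperconvex domain. Write $m$-sh for $m$-subharmonic, and put $\beta=dd^c|z|^2$ and $H(u)=(dd^cu)^m\wedge\beta^{n-m}$. We use three classes of functions.

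- $\mathcal E_0$ consists of the bounded $m$-sh functions $u$ with zero boundary values and $\int_\Omega H(u)<\infty$.
- $\mathcal C=\mathcal E_0\cap C(\overline\Omega)$.
- $\mathcal E=\mathcal E_{1,m}$ consists of the limits of decreasing sequences $u_j\in\mathcal E_0$ with $\sup_j\int_\Omega(-u_j)H(u_j)<\infty$.

Let $P(u_1,\dots,u_k)$ be the largest $m$-sh function below $\min(u_1,\dots,u_k)$. For $u,v\in\mathcal E$ put
$$
E(u)=\frac1{m+1}\int_\Omega u\,H(u),\qquad d(u,v)=E(u)+E(v)-2E(P(u,v)).
$$
The capacity $\operatorname{cap}_m(A)$ is the supremum of $H(\psi)(A)$ over all $m$-sh $\psi$ with $-1\le\psi\le0$.

**Theorem.**

1. *$(\mathcal E,d)$ is a complete metric space.*
2. *For $u,v\in\mathcal E$ and $\varepsilon>0$, we have $\operatorname{cap}_m\{|u-v|>2\varepsilon\}\le\varepsilon^{-m-1}d(u,v)$.*
3. *For all $u,v\in\mathcal E$ there is a path $(\varphi_t)_{0\le t\le1}$ in $\mathcal E$ from $u$ to $v$ such that*
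$$
d(\varphi_s,\varphi_t)=|t-s|\,d(u,v),\qquad E(\varphi_t)=(1-t)E(u)+tE(v).
$$
*By part 2, this path is continuous in capacity, including at its endpoints.*

### Previous results

Part 1 is the main theorem of Åhag and Czyż [AC, Theorem 5.3]. Part 3 is stated in [AC, Theorem 8.6] for $m<n$, assuming that $\Omega$ is $(m+1)$-hyperconvex and that $u,v$ are $(m+1)$-subharmonic; see the remark at the end of Section 4. For $m=n$, Rashkovskii [R] constructed geodesics with affine energy.

The distance $d$ comes from Darvas's work on Kähler manifolds [D1]. The shortest proof of the metric property that I know is due to Darvas, Di Nezza and Lu [DDL], and it is the one followed in [LN], [T] and [AC]. It obtains the triangle inequality in four steps:

- a minimum principle for $H(P(u,v))$, with discontinuous $u$ and $v$;
- a formula for $\frac d{dt}E\big(P((1-t)u+tv,v)\big)$, which requires passing to the limit in Hessian measures against a quasi-continuous function;
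- a comparison of this derivative with one along the segment from $u$ to $\max(u,v)$;
- a contraction property of $P(\cdot,w)$.

In [AC], the first step is proved by solving a family of Hessian equations with a fixed point theorem. Åhag, Czyż, Lu and Rashkovskii [ACLR] later shortened it using envelopes of quasi-continuous obstacles. They also defined $m$-sh geodesics in one more complex variable and studied when these attain their endpoints. For a recent construction of Hessian geodesics by a priori estimates, see [GJWX].

### What is new

The four steps above are replaced by Lemma 2 and its corollary, and Hessian measures of envelopes are studied only for continuous obstacles. The domination principle and the convergence theorem for energies of increasing sequences are each replaced by a direct use of the standard inequality (1) below.

Part 3 needs no extra complex variable, geodesic equation or smoothing. It holds without the $(m+1)$-hypotheses of [AC]. I know of no earlier proof in this generality for $m<n$.

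Several ideas are borrowed. The shifted envelopes $P(u+s,v)$ and the Legendre formula for geodesics come from [D2] and [DR]. Computing an energy one level at a time, by two-sided mass estimates, is modelled on Ross and Witt Nyström's treatment of geodesic rays [RW]. The iterated envelopes in the completeness proof are Darvas's [D2].

## 2. Classical background

We use the following facts. They are the Hessian versions of basic results of Bedford–Taylor and Cegrell. Fact (F4) is due to Błocki [B], and the others are in Lu [L, §§2–4]. The exhaustion function of $\Omega$ can be taken continuous, as [L] requires [ACH]. No result of [AC] is used.

**(F1)** $\mathcal E_0$ and $\mathcal E$ are convex cones. A nonpositive $m$-sh function lying above a member of either class belongs to that class. Every nonpositive $m$-sh function is the limit of a decreasing sequence in $\mathcal C$.

**(F2)** The multilinear form
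$$[u_0,\dots,u_m]=\int_\Omega u_0\,dd^cu_1\wedge\dots\wedge dd^cu_m\wedge\beta^{n-m}$$
is finite and symmetric on $\mathcal E$, and $[f,f,u_2,\dots,u_m]\le0$ for $f\in\mathcal E-\mathcal E$. If $u_j\in\mathcal E$ decrease to $u$ and $E(u_j)$ is bounded, then $u\in\mathcal E$ and $E(u_j)\to E(u)$.

**(F3)** For bounded $m$-sh functions, $H(\max(a,b))\ge\mathbf 1_{\{a\ge b\}}H(a)$. In particular, if $a\le b$, then $H(a)\le H(b)$ on $\{a=b\}$. (To get this form, let $\varepsilon\downarrow0$ in the identity $H(\max(a+\varepsilon,b))=H(a)$ on $\{a+\varepsilon>b\}$.)

**(F4)** Let $a$ be continuous and $m$-sh, and let $B\Subset\Omega$ be a ball. There is a continuous $m$-sh function $\tilde a\ge a$ that equals $a$ outside $B$ and satisfies $H(\tilde a)=0$ in $B$.

**(F5)** If $p_k\in\mathcal E$ increase, then $(\sup_kp_k)^*=\sup_kp_k$ outside an $m$-polar set. The measures $H(a)$, $a\in\mathcal E$, vanish on $m$-polar sets.

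Since $u+v\le P(u,v)\le0$, (F1) shows that $P(u,v)\in\mathcal E$ whenever $u,v\in\mathcal E$.

For $a,b\in\mathcal E$, let $I_j=[b-a,a^j,b^{m-j}]$, where exponents denote repeated entries. By (F2),
$$(m+1)\big(E(b)-E(a)\big)=I_0+\dots+I_m,\qquad I_0\le\dots\le I_m .$$
The identity shows that the weighted energy $\mathrm E_w$ of [AC] is $E-E(w)$, so our $d$ is theirs. If $a\le b$, then $I_0\ge0$, and we obtain the standard inequalities
$$
0\le\int(b-a)H(b)\le E(b)-E(a)\le\int(b-a)H(a)\le(m+1)\big(E(b)-E(a)\big).\tag{1}
$$

For $u,v\in\mathcal C$ and $s\in\mathbb R$, put
$$
q_s=P(u+s,v),\qquad K_s=\{z\in\Omega:q_s(z)=u(z)+s\},\qquad R=\max|u-v| .
$$
Directly from the definition, $q_s=u+s$ for $s\le-R$, $q_s=v$ for $s\ge R$, and
$$
0\le q_{s+h}-q_s\le h\qquad(h>0).\tag{2}
$$

The next lemma is classical. We include its proof for completeness.

**Lemma 1.** *For $s\ge0$, the function $q_s$ belongs to $\mathcal C$, and $H(q_s)$ is carried by $K_s\cup\{q_s=v\}$.*

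*Proof.* We have $u+v\le q_s\le0$, so $q_s\in\mathcal E_0$. The obstacle $f=\min(u+s,v)$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. Take $h_j\in\mathcal C$ decreasing to $q_s$. By Dini's theorem, $\varepsilon_j=\max(h_j-f)_+\to0$. Since $h_j-\varepsilon_j\le q_s\le h_j$, the function $q_s$ is continuous.

Any point where $q_s<f$ lies in a ball $B\Subset\Omega$ with $\max_{\overline B}q_s<\min_{\overline B}f$. By the maximum principle, the function $\tilde q_s$ of (F4) lies below $f$. Hence $\tilde q_s=q_s$, and $H(q_s)=0$ in $B$. ∎

## 3. The complete metric

For $u,v\in\mathcal E$ put
$$D(u,v)=E(v)-E(P(u,v))\ge0,\qquad\text{so that}\qquad d(u,v)=D(u,v)+D(v,u).$$

**Lemma 2 (contact-mass formula).** *Let $u,v\in\mathcal C$ and $\alpha(s)=H(q_s)(K_s)$. Then*
$$D(u,v)=\int_0^\infty\alpha(s)\,ds .$$

*Proof.* Let $s\ge0$ and $h>0$. By (2), the function $q_{s+h}-q_s$ takes values in $[0,h]$. It equals $h$ on $K_{s+h}$ and vanishes on $\{q_s=v\}$. So (1) and Lemma 1 give
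$$
h\,\alpha(s+h)\le E(q_{s+h})-E(q_s)\le h\,\alpha(s).\tag{3}
$$
Thus $\alpha$ is nonincreasing on $[0,\infty)$. It is finite, and it vanishes for $s>R$. Sum (3) over a partition of $[0,R]$ and let the mesh tend to $0$. The middle terms add up to $E(q_R)-E(q_0)=D(u,v)$, and both outer sums tend to the integral. ∎

**Corollary 3.** *If $u,v,v'\in\mathcal E$ and $v\le v'$, then $D(u,v)\le D(u,v')$.*

*Proof.* Suppose first that $u,v,v'\in\mathcal C$, and use primes for the objects attached to $(u,v')$. We have $q_s\le q_s'\le u+s$, so all three functions agree on $K_s$. By (F3),
$$\alpha(s)\le H(q'_s)(K_s)\le\alpha'(s),$$
and Lemma 2 applies.

In general, take $u_j,v_j,v_j'\in\mathcal C$ decreasing to $u,v,v'$, and replace $v'_j$ by $\max(v_j,v'_j)$. The functions $P(u_j,v_j)$ decrease to an $m$-sh function between $P(u,v)$ and $\min(u,v)$, which must be $P(u,v)$. By (F2), $D(u_j,v_j)\to D(u,v)$, and likewise for $v'$. ∎

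### The triangle inequality

Let $u,v,w\in\mathcal E$. By monotonicity of $E$ and Corollary 3,
$$
D(u,v)\le E(v)-E(P(u,v,w))=D(w,v)+D\big(u,P(v,w)\big)\le D(w,v)+D(u,w).
$$
Exchange $u$ and $v$ and add. This gives $d(u,v)\le d(u,w)+d(w,v)$.

### Part 2 and separation of points

Let $\psi$ be $m$-sh with $-1\le\psi\le0$, and let $A=\{v>u+2\varepsilon\}$. Suppose first that $u,v\in\mathcal C$. Put $p=P(u,v)$ and $c=\max(v+\varepsilon\psi,p)$, so that $p\le c\le v$. On $A$ we have $c=v+\varepsilon\psi\ge p+\varepsilon$, and $H(c)\ge\varepsilon^mH(\psi)$ there by (F3). By (1),
$$
D(u,v)\ge E(c)-E(p)\ge\int(c-p)H(c)\ge\varepsilon^{m+1}H(\psi)(A).
$$
Decreasing approximation and Fatou's lemma extend the inequality between the outer terms to $u,v\in\mathcal E$. Exchanging $u$ and $v$ and adding proves part 2.

For $\psi=\delta|z|^2-1$ with small $\delta>0$, the measure $H(\psi)$ is a positive multiple of Lebesgue measure. So $d(u,v)=0$ forces $u=v$ almost everywhere, and hence everywhere by subharmonicity. Thus $d$ is a metric.

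### Completeness

It suffices to show that a sequence with $d(u_k,u_{k+1})\le2^{-k}$ converges. For $k\ge j$, put $p_{j,k}=P(u_j,\dots,u_k)$. Since $p_{j,k}\le u_k$, Corollary 3 gives
$$
E(p_{j,k})-E(p_{j,k+1})=D(u_{k+1},p_{j,k})\le D(u_{k+1},u_k)\le2^{-k}.
$$
By (F2), the decreasing limit $p_j=\lim_kp_{j,k}$ belongs to $\mathcal E$, and
$$d(u_j,p_j)=E(u_j)-E(p_j)\le2^{1-j}.$$

The $p_j$ increase. Let $u=(\sup_jp_j)^*\in\mathcal E$ and $L=\lim_jE(p_j)\le0$. By (1), (F5) and monotone convergence,
$$
d(p_j,u)\le\int(u-p_j)H(p_j)=\lim_{k\to\infty}\int(p_k-p_j)H(p_j)\le(m+1)\big(L-E(p_j)\big).\tag{4}
$$
The right side tends to $0$, so $d(u_j,u)\to0$. This proves parts 1 and 2 of the Theorem. ∎

## 4. Geodesics

For $u,v\in\mathcal C$ and $t\in[0,1]$, define
$$
M_t(u,v)=\sup_{r\in\mathbb R}\ell_r,\qquad \ell_r=P\big(u+tr,\ v-(1-t)r\big)=q_r-(1-t)r .
$$
The following properties come straight from the definition.

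**(M1)** $M_0(u,v)=u$, $M_1(u,v)=v$ and $M_t(u,v)=M_{1-t}(v,u)$. Moreover, $M_t$ is nondecreasing in $u$ and in $v$.

**(M2)** $P(u,v)\le M_t(u,v)\le(1-t)u+tv$. For the first inequality, take $r=0$. For the second, bound the minimum of the two obstacles by their convex combination.

**(M3)** If $u\le v$, then $M_t(u,v)$ is nondecreasing in $t$. Indeed, for $r<0$ we have $\ell_r\le u=\ell_0$, so only $r\ge0$ matters. By (M1), $M_t(u,v)$ is nonincreasing in $t$ if $u\ge v$.

**Lemma 4.** *For $u,v\in\mathcal C$, we have $M_t(u,v)\in\mathcal C$ and*
$$E(M_t(u,v))=(1-t)E(u)+tE(v).\tag{5}$$

*Proof.* Every $q_r$ is continuous on $\overline\Omega$ by Lemma 1; for $r<0$, write $q_r=r+P(v-r,u)$. The map $r\mapsto q_r(z)$ is $1$-Lipschitz by (2). It is concave, because convex combinations of $m$-sh functions are $m$-sh.

For $s\ge0$, put
$$g_s=\sup_{r\le s}\ell_r=\max_{-R\le r\le s}\ell_r .$$
This function is continuous and $m$-sh, and it lies between $p=P(u,v)$ and $0$. Hence $g_s\in\mathcal C$. We have $g_R=M_t(u,v)$. Also $g_0=M_t(u,p)$, since $P(u+r,p)=q_{\min(r,0)}$.

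We claim the following version of (3), for $s\ge0$ and $h>0$:
$$
th\,\alpha(s+h)\le E(g_{s+h})-E(g_s)\le th\,\alpha(s).\tag{6}
$$
Note that $0\le g_{s+h}-g_s\le th$ by (2).

*Lower bound.* We always have $\ell_r\le u+tr$, and equality holds on $K_{s+h}$ for $r=s+h$. So on $K_{s+h}$ we have $g_{s+h}=\ell_{s+h}$ and $g_{s+h}-g_s=th$. By (F3), $H(g_{s+h})\ge H(q_{s+h})$ on this set. Now apply (1).

*Upper bound.* Let $U$ be the open set $\{g_{s+h}>g_s\}$. At a point of $U$, we have $\ell_r>\ell_s$ for some $r>s$. This implies $q_s<q_r\le v$ there. By concavity in $r$, it also implies $g_s=\ell_s$ there. Since $U$ is open, Lemma 1 gives
$$H(g_s)(U)=H(q_s)(U)\le\alpha(s).$$
Applying (1) completes the proof of (6).

Summing (6) over partitions of $[0,R]$ and using Lemma 2, we get
$$
E(M_t(u,v))-E(M_t(u,p))=t\big(E(v)-E(p)\big).
$$
Apply this identity to the pair $(p,u)$ with parameter $1-t$. Since $M_{1-t}(p,u)=M_t(u,p)$ and $M_{1-t}(p,p)=p$, it becomes
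$$
E(M_t(u,p))-E(p)=(1-t)\big(E(u)-E(p)\big).
$$
Adding the two identities gives (5). ∎

### Proof of part 3

For $u,v\in\mathcal E$, take $u_j,v_j\in\mathcal C$ decreasing to $u,v$, and set $M_t(u,v)=\lim_jM_t(u_j,v_j)$. This decreasing limit lies above $P(u,v)$, so it belongs to $\mathcal E$.

The limit does not depend on the sequences. Indeed, if $a,b\in\mathcal C$ lie above $u,v$ respectively, Dini's theorem gives $u_j\le a+\varepsilon$ and $v_j\le b+\varepsilon$ for large $j$. Then $M_t(u_j,v_j)\le M_t(a,b)+\varepsilon$, so the limit is the infimum of all such $M_t(a,b)$. Properties (M1)–(M3) pass to the limit, and so does (5), by (F2).

Put $\varphi_t=M_t(u,v)$ and $p=P(u,v)$. For $0\le s\le t\le1$, let
$$a=M_t(u,p),\qquad b=M_s(p,v),\qquad w=P(\varphi_s,\varphi_t).$$
By (M1) and (M3), both $a$ and $b$ lie below $w$. By (M2), $p\le a\le u$ and $p\le b\le v$, so $P(a,b)=p$. Corollary 3 gives
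$$E(b)-E(p)=D(a,b)\le D(a,w)=E(w)-E(a).$$
Evaluating $E(a)$ and $E(b)$ by (5), we obtain
$$E(w)\ge(1-t)E(u)+sE(v)+(t-s)E(p).$$
Using (5) again,
$$
d(\varphi_s,\varphi_t)=E(\varphi_s)+E(\varphi_t)-2E(w)\le(t-s)\,d(u,v).
$$
Equality must hold, because
$$d(u,v)\le d(\varphi_0,\varphi_s)+d(\varphi_s,\varphi_t)+d(\varphi_t,\varphi_1)\le d(u,v).$$
This completes the proof of the Theorem. ∎

The distance is also convex along these geodesics. By (M1), $M_t(P(u,u'),P(v,v'))$ lies below both $M_t(u,v)$ and $M_t(u',v')$. So (5) gives
$$d\big(M_t(u,v),M_t(u',v')\big)\le(1-t)\,d(u,u')+t\,d(v,v').$$

**Remark.** Our path differs from the one in the arXiv version of [AC], and it has to. There, for $m<n$, the path is the upper envelope of the nonpositive $(m+1)$-sh functions on $\Omega\times\{1<|\lambda|<e\}$ lying below the endpoint data, evaluated at $\lambda=e^t$. With the usual meaning of $(m+1)$-subharmonicity in $\mathbb C^{n+1}$, this need not be a geodesic.

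To see this, let $\Omega$ be the unit ball and $u=v=|z|^2-1$. As a function of $(z,\lambda)$, $u$ has complex Hessian with eigenvalues $(1,\dots,1,0)$. Their first $m+1\le n$ elementary symmetric functions are strictly positive. So $u+\varepsilon\chi$ is a competitor for every test function $\chi\ge0$ on the product and all small $\varepsilon>0$. The envelope therefore exceeds $u$ at interior points, whereas a geodesic from $u$ to $u$ is constant.

Thus Theorem 8.4 of that version fails for this path. Part 3 shows that the existence statement, Theorem 8.6, is nevertheless true.

## 5. Convergence

The convergence results listed in the introduction of [AC] also follow quickly.

**Corollary 5.** *Let $u_j,u\in\mathcal E$.*

*(a) If $u_j$ decreases to $u$, or increases to $u$ almost everywhere, then $d(u_j,u)\to0$.*

*(b) We have $d(u_j,u)\to0$ if and only if $u_j\to u$ in $L^1(\Omega)$ and $E(u_j)\to E(u)$. In that case $u_j\to u$ in capacity and $H(u_j)\to H(u)$ weakly.*

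*Proof.* Part (a) follows from (F2) and (4).

Suppose $d(u_j,u)\to0$. Part 2 gives convergence in capacity. Since volume is at most a constant times capacity, integrating part 2 over $\varepsilon\ge\delta$ gives
$$\|u_j-u\|_{L^1}\le C\big(\delta+\delta^{-m}d(u_j,u)\big)\qquad(\delta>0).$$
Also $|E(u_j)-E(u)|=|D(u,u_j)-D(u_j,u)|\le d(u_j,u)$.

The two remaining arguments follow [AC]. For the converse, the functions $w_j=(\sup_{k\ge j}u_k)^*$ decrease to $u$, so
$$d(u_j,u)\le d(u_j,w_j)+d(w_j,u)=2E(w_j)-E(u_j)-E(u)\to0 .$$

For weak convergence we use two more facts from [L, §3]: every test function lies in $\mathcal C-\mathcal C$, and
$$|[u_0,\dots,u_m]|\le(m+1)\prod_{i=0}^m|E(u_i)|^{1/(m+1)}.$$
Let $\chi\in\mathcal C$ and let $a\le b$ in $\mathcal E$. The Cauchy–Schwarz inequality and (1) give
$$
\Big|\int\chi\,\big(H(b)-H(a)\big)\Big|\le\sum_{k=0}^{m-1}\big|[\chi,\chi,a^k,b^{m-1-k}]\big|^{1/2}(I_{k+1}-I_k)^{1/2}\le C\,d(a,b)^{1/2},
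$$
where $C$ depends only on $m$, $\chi$ and a lower bound for $E(a)$. Apply this with $a=P(u_j,u)$ and $b=u_j$, then with $b=u$, noting that $E(a)\ge E(u)-d(u_j,u)$. ∎
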